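\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title[The noncommutative ergodic square function]
{An elementary proof of the noncommutative estimates for a square function
from ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Xu proved weak type $(1,1)$, $(L_\infty,\BMO)$ and strong type $(p,p)$
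estimates for the square function that compares ball averages of an
operator-valued function with its dyadic martingale. We give a short
self-contained proof of all three. The weak type estimate comes from the usual
$L_2$ argument, once the Pythagorean identity for martingales is replaced by an
inequality for stopped increments. The proof needs no Calder\'on--Zygmund
decomposition, no noncommutative Khintchine inequality and no interpolation
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Weak type estimates for singular integrals of operator-valued functions go back
to Parcet \cite{Par}, who built a Calder\'on--Zygmund decomposition from
Cuculescu's projections \cite{Cuc} and controlled its off-diagonal good part by
pseudo-localization. Mei and Parcet \cite{MP} applied this method to square
functions, and Cadilhac \cite{C} shortened it. Hong and Xu \cite{HX} adapted it to
a square function with a discontinuous kernel, the one used in
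\cite{JKRW,JRW} to transfer variational inequalities from martingales to ergodic
averages.

Later, Cadilhac, Conde-Alonso and Parcet \cite{CCP} found a decomposition
$f=g+b_d+b_{\mathit{off}}$ that makes pseudo-localization unnecessary. The simplest
earlier proofs of the Hong--Xu weak type estimate that we know rest on it: see
Cadilhac and Wang \cite{CW} for amenable groups, Ray and Saha \cite{RS} for the
original operator with weights, and the related results in \cite{HLiuX,LWXZ}. On
this route each of the three parts has its own estimate, and the outcome is a
bound for a Rademacher sum. Rows and columns are then recovered from Cadilhac's
Khintchine inequality in $L_{1,\infty}$ \cite{C1}, which depends on the
Pisier--Ricard theorem for $p<1$ \cite{PiRi}. The strong type estimates are obtained
by interpolation, which in \cite{HX} includes Musat's theorem on $\BMO$
\cite{Mu}. Our purpose is to prove the whole theorem without these tools.

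\vskip2mm

We first fix the setting. Let $\M$ be a von Neumann algebra with a normal
semifinite faithful trace $\tau$, and equip
$\N=L_\infty(\R^d)\overline\otimes\M$ with the trace $\varphi=\int\otimes\,\tau$.
For $k\in\Z$, let $B_k$ be the ball with center $0$ and radius $2^{-k}$, and let
$\E_k$ be the conditional expectation onto the functions that are constant on
dyadic cubes of side $2^{-k}$. Put
\[
M_kf(x)=\frac1{|B_k|}\int_{B_k}f(x+y)\,dy,\qquad T_k=M_k-\E_k .
\]
For $X=L_p$ or $X=L_{1,\infty}$, the column and row norms of a finite sequence are
\[
\|(h_k)\|_{X(\N;\ell_2^c)}=\Big\|\Big(\sum_k|h_k|^2\Big)^{\frac12}\Big\|_X,
\qquad
\|(h_k)\|_{X(\N;\ell_2^r)}=\|(h_k^*)\|_{X(\N;\ell_2^c)} .
\]
If $X=L_p$ with $p\ge2$, the norm of $X(\N;\ell_2^{rc})$ is the larger of the two.
If $X=L_p$ with $p<2$, or $X=L_{1,\infty}$, it is
\[
\|(h_k)\|_{X(\N;\ell_2^{rc})}=\inf_{h_k=a_k+b_k}
\big\{\|(a_k)\|_{X(\N;\ell_2^c)}+\|(b_k)\|_{X(\N;\ell_2^r)}\big\}.
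\]
Finally, let $\A=\N\overline\otimes\mathcal B(\ell_2)$, and denote the matrix units of
$\mathcal B(\ell_2)$ by $e_{ij}$. Writing $G_Q$ for the mean of $G\in\A$ over a
dyadic cube $Q$, we set
\[
\|G\|_{\BMO_d^c(\A)}=\sup_Q\Big\|\frac1{|Q|}\int_Q|G(x)-G_Q|^2\,dx
\Big\|^{\frac12}_{\M\overline\otimes\mathcal B(\ell_2)}
\]
and $\|G\|_{\BMO_d(\A)}=\max\{\|G\|_{\BMO_d^c(\A)},\|G^*\|_{\BMO_d^c(\A)}\}$.

\begin{thm}[{\cite[Theorem 1.1]{HX}}]\label{main}
The following estimates hold, with constants depending only on the indicated
parameters.
\begin{itemize}
\item[(i)] For $f\in L_1(\N)$,
\[
\|(T_kf)\|_{L_{1,\infty}(\N;\ell_2^{rc})}\le C_d\|f\|_1 .
\]
\item[(ii)] For $f\in L_\infty(\N)$,
\[
\Big\|\sum_kT_kf\otimes e_{1k}\Big\|_{\BMO_d(\A)}
+\Big\|\sum_kT_kf\otimes e_{k1}\Big\|_{\BMO_d(\A)}\le C_d\|f\|_\infty .
\]
\item[(iii)] For $1<p<\infty$ and $f\in L_p(\N)$,
\[
\|(T_kf)\|_{L_p(\N;\ell_2^{rc})}\le C_{p,d}\|f\|_p .
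\]
\end{itemize}
\end{thm}

\begin{remark}\label{finite}
We read the theorem as in \cite[Remark 1.2]{HX}: the index $k$ runs over an
arbitrary finite set $F\subset\Z$, and the constants do not depend on $F$. See also
Remark \ref{infinite}.
\end{remark}

Here is the idea of the proof. Write $f_n=\E_nf$ and $\Delta_n=\E_n-\E_{n-1}$. The
classical $L_2$ estimate has two ingredients: the norm of $T_k\Delta_n$ decays
geometrically in $|k-n|$, and
\[
\|f_n-f_m\|_2^2=\|f_n\|_2^2-\|f_m\|_2^2\qquad(m<n).
\]
Let $f\ge0$, and let $(q_n)$ be its Cuculescu projections at height $\lambda$. We show
that the second ingredient survives in the form
\begin{equation}\label{idea}
q_m(f_n-f_m)q_m=u+v,\qquad \|u\|_2^2+\lambda\|v\|_1\le\Phi_n-\Phi_m,
\end{equation}
where $0\le\Phi_n\le5\lambda\|f\|_1$. The $L_2$ argument then bounds
$\sum_k\|e(T_kf)e\|_2^2$ for a projection $e$ with small complement. No separate
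treatment of off-diagonal terms is needed. The reason is that $\Delta_n$ sees only
$f_n$, and the corner $(q_m-q_n)f_nq_n$ has a good $L_2$ bound, unlike the corner
$(q_{n-1}-q_n)fq_n$ that occurs in $b_{\mathit{off}}$. A triangular truncation in $L_2$
converts the resulting estimate into (i) and, at the same time, into (iii) for
$p<2$. The case $p>2$ follows by duality.

Several of the ingredients are due to others, although we prove each of them. The
decay of $T_k\Delta_n$ and its use for almost orthogonality come from
\cite{JKRW,JRW}. The projections of Lemma \ref{cuc} are those of \cite{Cuc} and
\cite{Par,C}. For $n=m+1$, \eqref{idea} is a variant of Randrianantoanina's
estimate \cite[Lemma 3.4]{R02}, which also underlies the Gundy decomposition of
\cite{PR}. Corner bounds like ours are used within Calder\'on--Zygmund
decompositions in \cite{Par,C,HWWX}, and spectral cuts of an integrable majorant
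are used in \cite{HLaiX}. Triangular truncation along projections of heights $2^j$ is
Randrianantoanina's method for martingales \cite{R05}; see also \cite{MP}. Sums
$\sum_k\nu_kT_k$ with bounded coefficients, and duality for them, appear in
\cite{Xu}. The proof of (ii) is the standard one, as in \cite{HX}, arranged to treat
rows and columns together. What we add is the form \eqref{idea} for arbitrary
$m<n$, and the observation that it can replace the Calder\'on--Zygmund
decomposition and the estimates of all its parts.

Section 2 contains notation. Assertions (i), (ii) and (iii) are proved in Sections
3, 4 and 5, and the almost orthogonality lemma in the Appendix.

\section{Preliminaries}

\subsection{Noncommutative $L_p$ spaces}
We use only basic noncommutative integration, for which see \cite{PX}. Write
$\varphi(A>\lambda)=\varphi(\chi_{(\lambda,\infty)}(A))$ for $A\ge0$, so that
\[
\|A\|_{1,\infty}=\sup_{\lambda>0}\lambda\varphi(A>\lambda),\qquad
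\|A\|_p^p=p\int_0^\infty\lambda^{p-1}\varphi(A>\lambda)\,d\lambda .
\]
We shall also use H\"older's inequality, the duality of $L_p$ and $L_{p'}$, the
quasi-triangle inequality in $L_{1,\infty}$, the identification
$L_p(\N)=L_p(\R^d;L_p(\M))$ for $p<\infty$, and the bound
$\varphi(\bigvee_ie_i)\le\sum_i\varphi(e_i)$ for projections.

If $e$ is a projection, $e^\perp=1-e$ and $0\le A\in L_2(\N)$, then
\begin{equation}\label{cheb}
\varphi(A>\lambda)\le\varphi(e^\perp)+\lambda^{-2}\|Ae\|_2^2 .
\end{equation}
Indeed, $r=\chi_{(\lambda,\infty)}(A)$ satisfies $r\le1$ and $r\le\lambda^{-2}A^2$, and
$\varphi(r)=\varphi(e^\perp re^\perp)+\varphi(ere)$.

\subsection{Dyadic martingales}
Let $\Q_n$ be the set of dyadic cubes of side $2^{-n}$, and let $\N_n\subset\N$ be the
algebra of functions constant on each of them. The map $\E_n$ is positive,
preserves $\varphi$, and satisfies $\E_n(ahb)=a\E_n(h)b$ for $a,b\in\N_n$. For any Hilbert
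space $H$, the operators $\Delta_n$, $n\in\Z$, are pairwise orthogonal projections on
$L_2(\R^d;H)$ whose sum is the identity.

\subsection{General notation}
The constants implicit in $\lesssim$ depend only on $d$, and in Section 5 also on $p$.
We write $3Q$ for the cube concentric with $Q$ with three times its side. The kernel
of $T_k$ is real and symmetric, and
\begin{equation}\label{local}
\text{it vanishes on }Q\times(\R^d\setminus3Q)\text{ whenever }Q\in\Q_m,\ m\le k .
\end{equation}
The letter $\nu$ always denotes a finitely supported sequence in $[-1,1]$, and
$T_\nu=\sum_k\nu_kT_k$. Averaging over all choices of signs on $F$ gives
\begin{equation}\label{signs}
\sum_{k\in F}|h_k|^2=2^{-|F|}\sum_{\nu\in\{-1,1\}^F}\Big|\sum_{k\in F}\nu_kh_k\Big|^2 .
\end{equation}

Let $\D$ be the span of the functions $\one_Q\otimes a$, where $Q$ is a dyadic cube and
$a\in\M_+$ has support of finite trace. It is dense in $L_p(\N)$ for $p<\infty$. For $f$
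in its positive cone $\D_+$, define by functional calculus
\[
\omega_f(\lambda)=\varphi\big(\min\{f/\lambda,\,f^2/\lambda^2\}\big),\qquad\lambda>0 .
\]
The corresponding scalar inequalities show that, for $t\ge1$,
\begin{equation}\label{omega}
\omega_f(\lambda)\le\|f\|_1/\lambda,\qquad
t^{-2}\omega_f(\lambda)\le\omega_f(t\lambda)\le t^{-1}\omega_f(\lambda).
\end{equation}

\section{Weak type $(1,1)$ estimates}

It suffices to prove (i) and (iii) for $f\in\D_+$. Indeed, $F$ is finite and each $T_k$
is bounded on $L_p(\N)$, so we may assume $f\in\D$ by density. Such an $f$ is a
combination, with coefficients $\pm1,\pm i$, of four elements of $\D_+$ of no larger norm.

\subsection{Stopped increments}
Fix $f\in\D_+$ and $\lambda>0$, and choose $n_0$ such that $f_n\le\lambda$ for all
$n\le n_0$. Put $q_n=1$ and $p_n=0$ for $n\le n_0$. For $n>n_0$, put
\[
p_n=\chi_{(\lambda,\infty)}(q_{n-1}f_nq_{n-1}),\qquad q_n=q_{n-1}-p_n .
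\]
Since $p_n\le q_{n-1}$, the $q_n\in\N_n$ are decreasing projections. By construction,
\[
g_n:=q_nf_nq_n\le\lambda\qquad\text{and}\qquad p_nf_np_n\ge\lambda p_n .
\]
Let $p_Q$ and $q_Q$ denote the values of $p_n$ and $q_n$ on $Q\in\Q_n$.

\begin{lem}\label{cuc}
The projection $\zeta=\big(\bigvee_Q\one_{3Q}\,p_Q\big)^\perp$ satisfies
$\varphi(\zeta^\perp)\le3^d\|f\|_1/\lambda$, and $\one_{3Q}\,\zeta\le\one_{3Q}\,q_Q$ for every
dyadic cube $Q$.
\end{lem}

\begin{proof}
We have $\lambda\varphi(p_n)\le\varphi(p_nf_n)=\varphi(p_nf)$ and $\sum_np_n\le1$. Hence
$\varphi(\zeta^\perp)\le3^d\sum_n\varphi(p_n)\le3^d\|f\|_1/\lambda$. The second claim holds
because $q_Q^\perp$ is the sum of $p_R$ over the dyadic cubes $R\supseteq Q$, and
$3Q\subseteq3R$ for these cubes.
\end{proof}

The next lemma is the key step. Set
\[
\Phi_n=\|g_n\|_2^2+5\lambda\varphi(q_n^\perp f).
\]
Since $\|g_n\|_2^2\le\lambda\varphi(g_n)=\lambda\varphi(q_nf)$, we have
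$0\le\Phi_n\le5\lambda\|f\|_1$.

\begin{lem}\label{key}
For any $m<n$ we can write $q_m(f_n-f_m)q_m=u+v$, where $v\ge0$ and
\[
\|u\|_2^2+\lambda\|v\|_1\le\Phi_n-\Phi_m .
\]
\end{lem}

\begin{proof}
Let $P=q_m-q_n\in\N_n$ and $\delta=\varphi(Pf)$. Take $v=Pf_nP$, so that $\|v\|_1=\delta$.
Then $u=w-g_m$, where
\[
w=q_mf_nq_m-v=g_n+Pf_nq_n+q_nf_nP .
\]
The three terms on the right are orthogonal in $L_2(\N)$, and
\[
\|Pf_nq_n\|_2^2\le\|Pf_n^{1/2}\|_2^2\,\|f_n^{1/2}q_n\|_\infty^2\le\delta\lambda .
\]
Thus $\|w\|_2^2\le\|g_n\|_2^2+2\lambda\delta$. Since $\E_m(q_mf_nq_m)=g_m\le\lambda$, we also have
\[
\varphi(wg_m)=\|g_m\|_2^2-\varphi(vg_m)\ge\|g_m\|_2^2-\lambda\delta .
\]
Expanding $\|w-g_m\|_2^2$ now gives
\[
\|u\|_2^2+\lambda\|v\|_1\le\|g_n\|_2^2-\|g_m\|_2^2+5\lambda\delta=\Phi_n-\Phi_m .\qedhere
\]
\end{proof}

\subsection{An $L_2$ estimate on a large projection}
Apart from \eqref{local}, the information about $T_k$ needed in this section is
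contained in the following commutative lemma, which is proved in the Appendix.

\begin{lem}\label{orth}
Let $X$ be a Banach space, let $(\alpha_k)$ be a finitely supported sequence of
contractions on a Hilbert space $H$, and let $s\in\Z$. In $L_1(\R^d;X)$ we have
\begin{equation}\label{L1}
\|T_k\Delta_{k+s}h\|_1\lesssim2^{-|s|}\|h\|_1 ,
\end{equation}
and in $L_2(\R^d;H)$ we have
\begin{align}
\Big\|\sum_k\alpha_kT_k\Delta_{k+s}h_k\Big\|_2
&\lesssim2^{-|s|/4}\Big(\sum_k\|h_k\|_2^2\Big)^{\frac12},\label{L2s}\\
\Big\|\sum_k\alpha_kT_kh\Big\|_2&\lesssim\|h\|_2 .\label{L2}
\end{align}
\end{lem}

\begin{prop}\label{large}
For $f\in\D_+$ and $\lambda>0$ there is a projection $e\in\N$ such that, for all $\nu$,
\[
\varphi(e^\perp)+\lambda^{-2}\|e(T_\nu f)e\|_2^2\lesssim\omega_f(\lambda).
\]
\end{prop}

\begin{proof}
It is enough to obtain $\|f\|_1/\lambda$ on the right. Indeed, we may then apply that
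bound to $f'=f\chi_{(\lambda,\infty)}(f)\in\D_+$ and apply \eqref{L2} to $f-f'$, because
\[
\omega_f(\lambda)=\lambda^{-1}\|f'\|_1+\lambda^{-2}\|f-f'\|_2^2 .
\]

Given $k,s\in\Z$, put $n=k+s$ and $m=n-|s|-1$, so that $m<n$ and $m<k$. Let $u_{k,s}$
and $v_{k,s}$ be given by Lemma \ref{key} for this pair $m,n$. For fixed $s$, the bounds
of that lemma telescope along each residue class modulo $|s|+1$. Therefore
\begin{equation}\label{tele}
\sum_{k\in\Z}\big(\|u_{k,s}\|_2^2+\lambda\|v_{k,s}\|_1\big)\le5(|s|+1)\lambda\|f\|_1 .
\end{equation}
For $Q\in\Q_m$, the function $T_k(\one_Q\Delta_nf)$ vanishes outside $3Q$ by
\eqref{local}. Using Lemma \ref{cuc}, and then $q_m,f_m\in\N_{n-1}$, we get
\begin{align*}
\zeta(T_k\Delta_nf)\zeta
&=\sum_{Q\in\Q_m}\zeta\,q_Q\,T_k(\one_Q\Delta_nf)\,q_Q\,\zeta\\
&=\zeta\,T_k\big(q_m(\Delta_nf)q_m\big)\,\zeta
=\zeta\,T_k\Delta_n(u_{k,s}+v_{k,s})\,\zeta .
\end{align*}
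Multiplying by $\nu_k$ and summing yields $\zeta(T_\nu f)\zeta=\zeta(U+V)\zeta$, where
\[
U=\sum_s\sum_k\nu_kT_k\Delta_{k+s}u_{k,s},\qquad
V=\sum_s\sum_k\nu_kT_k\Delta_{k+s}v_{k,s}.
\]
Put $W=\sum_{s,k\in\Z}|T_k\Delta_{k+s}v_{k,s}|$, which does not depend on $\nu$. By
\eqref{L2s}, \eqref{L1} and \eqref{tele}, the series for $U$ converges in $L_2$, those for
$V$ and $W$ converge in $L_1$, and
\begin{gather*}
\|U\|_2\lesssim\sum_s2^{-|s|/4}\big((|s|+1)\lambda\|f\|_1\big)^{\frac12}
\lesssim(\lambda\|f\|_1)^{\frac12},\\
\|V\|_1\le\|W\|_1\lesssim\sum_s2^{-|s|}(|s|+1)\|f\|_1\lesssim\|f\|_1 .
\end{gather*}

Take $e=\zeta\wedge\chi_{[0,\lambda]}(W)$. Then
$\varphi(e^\perp)\le\varphi(\zeta^\perp)+\|W\|_1/\lambda\lesssim\|f\|_1/\lambda$. The terms of $V$
are self-adjoint, so $-W\le V\le W$, and hence $\|eVe\|_\infty\le\lambda$. Consequently
\[
\|e(T_\nu f)e\|_2\le\|U\|_2+\big(\|eVe\|_\infty\|V\|_1\big)^{\frac12}
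\lesssim(\lambda\|f\|_1)^{\frac12}.\qedhere
\]
\end{proof}

\subsection{Rows and columns}
The projection just constructed depends on $\lambda$. The following lemma produces
one decomposition that serves for all $\lambda$.

\begin{lem}\label{tri}
Let $f\in\D_+$, and let $(h_k)$ be a square summable family in $L_2(\N)$. Suppose that
for every $\lambda>0$ there is a projection $e$ with
\[
\varphi(e^\perp)+\lambda^{-2}\sum_k\|eh_ke\|_2^2\lesssim\omega_f(\lambda).
\]
Then $h_k=a_k+b_k$, where $A=(\sum_k|a_k|^2)^{1/2}$ and $B=(\sum_k|b_k^*|^2)^{1/2}$ satisfy
\begin{equation}\label{dist}
\varphi(A>\lambda)+\varphi(B>\lambda)\lesssim\omega_f(\lambda)\qquad\text{for all }\lambda>0 .
\end{equation}
\end{lem}

\begin{proof}
For $j\in\Z$, let $e_j$ be the infimum of the given projections at the heights $2^i$,
$i\ge j$. The $e_j$ increase, and by \eqref{omega},
\begin{equation}\label{ej}
\varphi(e_j^\perp)+4^{-j}\sum_k\|e_jh_ke_j\|_2^2\lesssim\omega_f(2^j)\le2^{-j}\|f\|_1 .
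\end{equation}
In particular, $e_jh_ke_j$ tends in $L_2$ to $h_k$ as $j\to+\infty$, and to $0$ as
$j\to-\infty$. With $\pi_j=e_j-e_{j-1}$ we have
\[
e_jh_ke_j-e_{j-1}h_ke_{j-1}=e_jh_k\pi_j+\pi_jh_ke_{j-1}.
\]
As $j$ varies, all the terms on the right are pairwise orthogonal in $L_2$, since any
two have orthogonal left supports or orthogonal right supports. So $h_k=a_k+b_k$ with
\[
a_k=\sum_ie_ih_k\pi_i,\qquad b_k=\sum_i\pi_ih_ke_{i-1}.
\]
Moreover, $a_ke_j$ and $e_jb_k$ are the parts $i\le j$ of these sums. They are therefore
orthogonal and add up to $e_jh_ke_j$, so that
\[
\|Ae_j\|_2^2+\|Be_j\|_2^2=\sum_k\big(\|a_ke_j\|_2^2+\|e_jb_k\|_2^2\big)
=\sum_k\|e_jh_ke_j\|_2^2 .
\]
Now \eqref{cheb} and \eqref{ej} give \eqref{dist} for $\lambda=2^j$, and \eqref{omega}
extends it to all $\lambda$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $f\in\D_+$. By \eqref{signs},
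\[
\sum_{k\in F}\|e(T_kf)e\|_2^2\le\sup_\nu\|e(T_\nu f)e\|_2^2 .
\]
So Proposition \ref{large} shows that Lemma \ref{tri} applies to $(T_kf)_{k\in F}$. Since
$\lambda\omega_f(\lambda)\le\|f\|_1$, we obtain
$\|A\|_{1,\infty}+\|B\|_{1,\infty}\lesssim\|f\|_1$.
\end{proof}

\begin{remark}\label{infinite}
The projection in Proposition \ref{large} does not depend on $F$, so for $f\in\D$ this
argument decomposes the whole sequence $(T_kf)_{k\in\Z}$. A general $f\in L_1(\N)$ is
the sum of a series in $\D$ whose $i$-th term has norm $\lesssim4^{-i}\|f\|_1$. The
corresponding columns and rows can be summed in the complete space
$L_{1,\infty}(\A)$, and this gives (i) with $F=\Z$.
\end{remark}

\section{$(L_\infty,\BMO)$ estimate}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $\|f\|_\infty\le1$ and $G=\sum_{k\in F}T_kf\otimes\alpha_k$, where the $\alpha_k$ are
arbitrary contractions on $\ell_2$. Both sums in (ii), and their adjoints, have this
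form. It therefore suffices to show that $\|G\|_{\BMO_d^c(\A)}\lesssim1$.

Let $\M$ act on $H_0$. Fix a unit vector $\xi\in H=H_0\otimes\ell_2$ and a cube $Q\in\Q_n$
with center $c$. Split $G=G'+G''$ into the terms with $k\ge n$ and those with $k<n$. Put
$h=(f\otimes1)(\one_{3Q}\,\xi)\in L_2(\R^d;H)$. By \eqref{local}, on $Q$ we have
\[
G'\xi=\sum_{k\in F,\,k\ge n}(1\otimes\alpha_k)T_kh,
\]
so \eqref{L2} gives $\int_Q\|G'(x)\xi\|^2dx\lesssim\|h\|_2^2\le3^d|Q|$. For $k<n$, the
function $\E_kf$ is constant on $Q$. Hence, for $x\in Q$,
\[
\|G''(x)-G''(c)\|\le\sum_{k<n}\frac{|(x+B_k)\,\triangle\,(c+B_k)|}{|B_k|}
\lesssim\sum_{k<n}2^{k-n}=1 .
\]
The mean is the best constant approximation in $L_2(Q;H)$, so
\[
\frac1{|Q|}\int_Q\|(G(x)-G_Q)\xi\|^2dx
\le\frac1{|Q|}\int_Q\|(G(x)-G''(c))\xi\|^2dx\lesssim1 .
\]
The supremum of the left side over $\xi$ and $Q$ is $\|G\|_{\BMO_d^c(\A)}^2$.
\end{proof}

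\section{Strong type $(p,p)$ estimates}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
First let $1<p<2$ and $f\in\D_+$. By the spectral theorem and Fubini's theorem,
\[
\int_0^\infty\lambda^{p-1}\omega_f(\lambda)\,d\lambda
=\Big(\frac1{p-1}+\frac1{2-p}\Big)\|f\|_p^p .
\]
Thus \eqref{dist} implies $\|A\|_p+\|B\|_p\lesssim\|f\|_p$, and the decomposition used for
(i) also proves (iii) in this range.

By Proposition \ref{large}, Lemma \ref{tri} applies as well to the family whose only
member is $T_\nu f$. In the same way it gives
\begin{equation}\label{Tnu}
\|T_\nu f\|_p\lesssim\|f\|_p
\end{equation}
uniformly in $\nu$, for $f\in\D_+$ and hence for all $f\in L_p(\N)$, $1<p<2$. The kernel
of $T_\nu$ is symmetric, so \eqref{Tnu} holds for $2<p<\infty$ by duality. For $p=2$ it
is \eqref{L2}.

Now let $2\le p<\infty$. By \eqref{signs} and the triangle inequality in $L_{p/2}$,
\[
\Big\|\sum_{k\in F}|T_kf|^2\Big\|_{p/2}\le\sup_\nu\|T_\nu f\|_p^2\lesssim\|f\|_p^2 .
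\]
This is the column estimate. Applied to $f^*$, it gives the row estimate.
\end{proof}

\section*{Appendix. Proof of Lemma \ref{orth}}

Write $\theta_S=\one_S/|S|$. If $S$ is a ball of radius $\rho$ or a cube of side $\rho$, then
\begin{equation}\label{shift}
\|\theta_S(\cdot-t)-\theta_S\|_1\lesssim|t|/\rho .\tag{A.1}
\end{equation}
Let $Q_{y,n}$ be the cube of $\Q_n$ containing $y$, and put
$\psi_y=\theta_{Q_{y,n}}-\theta_{Q_{y,n-1}}$. The kernel of $T_k\Delta_n$ is
$K(x,y)=T_k\psi_y(x)$. If $k\ge n$, then $\E_k\psi_y=\psi_y$, so
\[
T_k\psi_y=\int\theta_{B_k}(t)\big(\psi_y(\cdot-t)-\psi_y\big)\,dt .
\]
If $k<n$, then $\E_k\psi_y=0$ and $\int\psi_y=0$, so
\[
T_k\psi_y=\int\psi_y(t)\big(\theta_{B_k}(\cdot-t)-\theta_{B_k}(\cdot-y)\big)\,dt .
\]
In the first integral $|t|\le2^{-k}$, and in the second $|t-y|\lesssim2^{-n}$. In both cases
\eqref{shift} gives $\int|K(x,y)|\,dx\lesssim2^{-|k-n|}$, which proves \eqref{L1}.

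Since $T_k\Delta_n$ is a signed sum of four averaging operators, we also have
$\int|K(x,y)|\,dy\le4$. By Schur's test, $T_k\Delta_n$ and its adjoint $\Delta_nT_k$ have
norm $\lesssim2^{-|k-n|/2}$ on $L_2(\R^d;H)$. Hence
\[
\|\Delta_{k+r}T_k\Delta_{k+s}\|\lesssim\min\{2^{-|r|/2},2^{-|s|/2}\}\le2^{-(|r|+|s|)/4}.
\]
The $\alpha_k$ commute with the $\Delta_n$. So for fixed $r$ the functions
$\alpha_k\Delta_{k+r}T_k\Delta_{k+s}h_k$ are pairwise orthogonal, and
\[
\Big\|\sum_k\alpha_k\Delta_{k+r}T_k\Delta_{k+s}h_k\Big\|_2
\lesssim2^{-(|r|+|s|)/4}\Big(\sum_k\|h_k\|_2^2\Big)^{\frac12}.
\]
Summing over $r$ gives \eqref{L2s}. Taking $h_k=\Delta_{k+s}h$ in \eqref{L2s} and summing
over $s$ gives \eqref{L2}.\qed

\end{document}
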